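\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{An equivariant Conner theorem \\ for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
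Let $N$ be a normal subgroup of a compact Lie group $G$, and let $X$ be a $G$-CW-complex. We determine which fixed sets of $X$ control the fixed sets of $X/N$. As a consequence we find all varieties of finite groups for which the equivariant form of the Conner conjecture holds. A variety of solvable groups is among them if and only if it is saturated. For the trivial variety the statement is Oliver's theorem on acyclic orbit spaces.
\end{abstract}
\maketitle

\section{Introduction}

The Conner conjecture \cite{con}, proved by Oliver \cite{ol1}, says that every action of a compact Lie group on a Euclidean space has a contractible orbit space. In its version for complexes, a compact Lie group $N$ acts on a finite dimensional $N$-CW-complex $X$ with finitely many orbit types, and the conclusion is that $X/N$ is acyclic if $X$ is acyclic, and contractible if $X$ is contractible.

Suppose that $N$ is normal in a larger group $G$ which acts on $X$. Then $G/N$ acts on $X/N$, and one wants to know the fixed sets $(X/N)^K$ as well. When $K$ is a $p$-group, Oliver's theorem and Smith theory show that $(X/N)^K$ is $\ff_p$-acyclic. They say nothing at the other primes, or about a general finite group $K$. The difficulty is that $(X/N)^K$ is the union of the images of the sets $X^H$ for all subgroups $H$ which map onto $K$, and these can be much more complicated than $K$. This leads to the problem of finding the classes of groups for which acyclicity of fixed sets passes to orbit spaces.

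We solve this problem for all varieties. A \emph{variety} is a nonempty class $\cV$ of finite groups closed under subgroups, quotients, and finite products. We say that $\cV$ has the \emph{Conner property} if the following holds for every compact Lie group $G$, every closed normal subgroup $N$, and every finite dimensional $G$-CW-complex $X$ with finitely many orbit types:
\begin{quote}
If $X^H$ is acyclic for all $H\leq G$ in $\cV$, then $(X/N)^K$ is acyclic for all $K\leq G/N$ in $\cV$.
\end{quote}
A variety is \emph{saturated} if it contains a finite group $G$ whenever it contains the Frattini quotient $G/\Phi(G)$. We write $S\wr K$ for the regular wreath product.

\begin{thm}\label{main}
A variety $\cV$ has the Conner property if and only if
\begin{enumerate}
\item $\cV$ is saturated, and
\item $S\wr K$ is in $\cV$ whenever $S$ and $K$ are in $\cV$, and $S$ is a nonabelian simple group which is a section of every minimal normal subgroup of $K$.
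\end{enumerate}
If these conditions hold, then the property remains true with ``acyclic'' replaced throughout by ``contractible'', or by ``$F$-acyclic'' for a field $F$. If they fail, then there is a counterexample in which $G$ and $X$ are finite and $X^H$ is contractible for all $H$ in $\cV$.
\end{thm}

For solvable varieties the second condition is empty, so the Conner property is the same as saturation. It holds for $p$-groups, nilpotent groups, supersolvable groups, and solvable groups, and also for $\pi$-groups for any set of primes $\pi$. It fails for abelian groups. For instance, if all finite $p$-subgroups of $G$ have contractible fixed sets on $X$, then all finite $p$-subgroups of $G/N$ have contractible fixed sets on $X/N$.

The theorem comes from an induction theorem which needs no finiteness assumptions. Let $E\cP_G$ be the universal space for the family of proper subgroups of $G$, and put $B(G,N)=(E\cP_G/N)^{G/N}$. Call a subgroup $H$ \emph{essential} if $HN=G$ and $B(H,H\cap N)$ is not contractible.

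\begin{thm}\label{introjoin}
A map of $G$-CW-complexes which is an equivalence on the fixed sets of all essential subgroups induces an equivalence on $(-/N)^{G/N}$. No conjugacy class of essential subgroups can be omitted. If $1=N_0<\dots<N_s=N$ is a chief series for $G$, then $B(G,N)$ is equivalent to the join of the spaces $B(G/N_{i-1},N_i/N_{i-1})$. These spaces are given by Proposition \ref{abelian} for abelian factors and by Theorem \ref{nonabelian} for nonabelian factors.
\end{thm}

Section \ref{Lie} contains the facts about compact Lie groups that we use, among them an equivariant form of Webb's conjecture. The formal parts of Theorem \ref{introjoin} are proved in section \ref{induction}, and the chief factors are computed in sections \ref{secabelian}, \ref{secsimple}, and \ref{secnonabelian}. The two directions of Theorem \ref{main} are proved in sections \ref{Conner} and \ref{Burnside}. In section \ref{solvable} we deduce the following.

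\begin{thm}\label{introsolvable}
Let $\mathcal C$ be the class of compact Lie groups which are nilpotent, the class of those which are solvable, or the class of those with abelian identity component. If a map $X\to Y$ of $G$-CW-complexes is an equivalence on $H$-fixed sets for all $H\leq G$ in $\mathcal C$, then $X/N\to Y/N$ is an equivalence on $K$-fixed sets for all $K\leq G/N$ in $\mathcal C$.
\end{thm}

The classification of finite simple groups enters only through the solvability of their outer automorphism groups. It is not needed for classes of solvable groups.

The closest earlier work in topology is Oliver's, and we use his transfer \cite{ol2,lmm}. His theorem also covers actions on more general spaces than complexes; we do not consider these. We know of no earlier statement of the problem in the form above. An analogue for virtual finite $G$-sets was raised by Bouc and Th\'evenaz for nilpotent and solvable groups \cite{bou}. There the role of $B(G,N)$ is played by a rational number $m_{G,N}$. The space carries more information: for $G=\zz/p\times\zz/p$ and $N=\zz/p$ the number vanishes, while the space has $p$ components. Our join formula is parallel to the product formula of Gasch\"utz \cite{gas} and to Brown's decomposition of coset posets \cite{bro}. Webb's conjecture was proved by Symonds \cite{sym}; see \cite{lib} for compact Lie groups. Our version adapts the Morse theoretic proof of Bux \cite{bux}.

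\section{Compact Lie groups}\label{Lie}

Subgroups are closed and homomorphisms are continuous. Descending chains of subgroups are finite, so we can argue by induction on a subgroup. A section is a quotient of a subgroup, and $G^\circ$ is the identity component of $G$. Every compact Lie group has a finite subgroup meeting all of its components \cite[5.11]{bs}. For subgroups $H$ and $L$, the orbits of $C_G(H)$ on $(G/L)^H$ are open, because taking $H$-fixed vectors in tangent spaces is exact.

By a \emph{simple} group we mean a nonabelian compact Lie group $S$ with no normal subgroups other than $1$ and $S$. It is finite or connected. We regard $S$ as a subgroup of $\Aut S$. If $S\leq A\leq\Aut S$, then $S$ has trivial centralizer in $A$ and lies in every nontrivial normal subgroup of $A$. The finite group $\Out S$ is solvable. For connected $S$ it is a group of symmetries of a Dynkin diagram, and for finite $S$ this is the Schreier conjecture, a consequence of the classification.

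A nontrivial normal subgroup of $G$ is \emph{chief} if it is one of the following: a finite abelian minimal normal subgroup, a torus with no proper nontrivial $G$-invariant subtorus, or a product of simple groups permuted transitively by $G$. Every normal subgroup $N$ has a \emph{chief series} $1=N_0<\dots<N_s=N$, meaning that $N_i/N_{i-1}$ is chief in $G/N_{i-1}$. To get one, refine the series $1\leq Z(N^\circ)^\circ\leq Z(N^\circ)\leq N^\circ\leq N$.

A group is \emph{$p$-toral} if its identity component is a torus and its group of components is a $p$-group. Quotients and extensions of $p$-toral groups are $p$-toral. We use two facts from \cite[Appendix]{jmo}. Let $T$ be a maximal torus in a compact Lie group $\Gamma$, and let $R/T$ be a Sylow $p$-subgroup of $N_\Gamma(T)/T$. Then every $p$-toral subgroup of $\Gamma$ is conjugate to a subgroup of $R$. Secondly, if $Q<Q'$ are $p$-toral, then $N_{Q'}(Q)$ is $p$-toral and strictly contains $Q$.

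The \emph{size} of $Q$ is the pair $(\dim Q,|\pi_0Q|)$, ordered lexicographically. The next lemma is a variant of a construction of Broto, Levi, and Oliver \cite[\S3]{blo}.

\begin{lem}\label{retraction}
There is an order preserving idempotent map $\rho$ on the set of $p$-toral subgroups of $\Gamma$ which commutes with automorphisms of $\Gamma$, satisfies $Q\leq\rho(Q)$, and has only finitely many sizes in its image.
\end{lem}

\begin{proof}
Let $e=|R/T|$, and let $Q^e$ be the closed subgroup generated by the $e$th powers in $Q$. It contains $Q^\circ$ and is conjugate to a subgroup of $T$. Let $I(Q)$ be the identity component of $C_\Gamma(C_\Gamma(Q^e))=Z(C_\Gamma(Q^e))$. This is a torus which contains $Q^\circ$, is normalized by $Q$, and increases with $Q$. The $p$-toral group $QI(Q)$ either equals $Q$ or has larger dimension. Define $\rho$ by iterating $Q\mapsto QI(Q)$ exactly $\dim T$ times. Only the last assertion remains to be proved.

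Finitely many subgroups $L$ of $\Gamma$ contain $T$, since $L^\circ$ is determined by a set of roots and $L=L^\circ N_L(T)$. Let $d$ be a common multiple of the numbers $|\pi_0Z(L)|$. Suppose that $Q=\rho(Q)\leq R$. Then $I(Q)=Q^\circ$ and $C_\Gamma(Q^e)\geq T$, so $x^{ed}\in Q^\circ$ for all $x\in Q$. Thus $(Q\cap T)/Q^\circ$ is a subgroup of exponent dividing $ed$ in the torus $T/Q^\circ$. Hence $|\pi_0Q|\leq e(ed)^{\dim T}$.
\end{proof}

We write $|\cU|$ for the order complex of a discrete poset $\cU$. Two equivariant order preserving maps $f\leq g$ induce equivariantly homotopic maps of order complexes.

\begin{pro}\label{webb}
Let $\Gamma$ be a normal subgroup of finite index in $G$. Let $\cU$ be a nonempty $G$-invariant set of $p$-toral subgroups of $\Gamma$ which is closed under passing to larger $p$-toral subgroups of $\Gamma$. Then $(|\cU|/\Gamma)^G$ is contractible.
\end{pro}

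\begin{proof}
We use induction on $G$. If some $Q\in\cU$ is normal in $G$, then $Q'\leq Q'Q\geq Q$ is an equivariant contraction of $|\cU|$. Assume that no member of $\cU$ is normal.

By Lemma \ref{retraction} we may replace $\cU$ by $\cU'=\rho(\cU)$. We build $|\cU'|$ in finitely many steps, adding the vertices in order of decreasing size. The vertices of largest size are the $\Gamma$-conjugates of $R$, and they give one point of $(|\cU'|/\Gamma)^G$. At each later step, for every $\Gamma$-class of new vertices $Q$ with $G=\Gamma N_G(Q)$, we attach a cone on
\[ \bigl(|\cU'_{>Q}|/N_\Gamma(Q)\bigr)^{N_G(Q)} . \]
The maps $\rho$ and $Q'\mapsto N_{Q'}(Q)$ give $N_G(Q)$-homotopy equivalences from $\cU_{>Q}$ to $\cU'_{>Q}$ and to the poset of $p$-toral groups $Q'$ with $Q<Q'\leq N_\Gamma(Q)$. The last poset is nonempty, and the induction hypothesis for $N_G(Q)$ applies to it. So every cone is attached along a contractible complex, and the homotopy type does not change.
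\end{proof}

\section{Induction for orbit spaces}\label{induction}

We work with compactly generated spaces. An equivalence is a weak homotopy equivalence, and a \emph{$G$-complex} is a space of the $G$-homotopy type of a $G$-CW-complex. Compact smooth $G$-manifolds are $G$-complexes, and $G$-complexes are closed under finite products and restriction to subgroups. Up to equivariant homotopy, restriction preserves the property of being finite dimensional with finitely many orbit types \cite{ill}. For a family $\cF$, the universal space $E\cF$ has contractible $H$-fixed sets for $H\in\cF$ and empty ones otherwise. The letter $F$ denotes a field. The empty space is not acyclic, so a join is $F$-acyclic if and only if one of its factors is.

Fix a normal subgroup $N$ of $G$, and put $K=G/N$. A \emph{supplement} is a subgroup $H$ with $HN=G$. It is a \emph{complement} if also $H\cap N=1$. Define
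\[ \Theta(X)=\Theta_{G,N}(X)=(X/N)^K . \]
If $X$ is a $G$-CW-complex, then $\Theta(X)$ is a CW-complex with one cell for each cell $G/H\times D^n$ in which $H$ is a supplement. The functor $\Theta$ preserves homotopies and homotopy colimits. For a supplement $H$ we have $\Theta(G\times_HY)=\Theta_{H,H\cap N}(Y)$.

\begin{defn}
Let $B(G,N)=\Theta(E\cP_G)$. A supplement $H$ is \emph{essential} if $B(H,H\cap N)$ is not contractible, and \emph{$F$-essential} if this space is not $F$-acyclic.
\end{defn}

Let $\cE$ be a set of supplements closed under conjugation. Let $\mathcal O_\cE$ be the topological category of orbits $G/H$, with one $H$ from each conjugacy class in $\cE$. The maps $X^H\to\Theta(X)$ assemble to a map
\begin{equation}\label{assembly}
\hocolim_{G/H\in\mathcal O_\cE^{\mathrm{op}}}X^H\longrightarrow\Theta(X),
\end{equation}
whose source is the fat realization of the bar construction; compare \cite{elm}.

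\begin{thm}[Induction theorem]\label{decomposition}
If $\cE$ contains all essential subgroups, then \eqref{assembly} is an equivalence for every $G$-complex $X$. If $\cE$ contains all $F$-essential subgroups, then it is an isomorphism on $F$-homology.
\end{thm}

\begin{proof}
The two proofs are the same. Both sides preserve disjoint unions, products with trivial $G$-spaces, cell attachments, and unions of skeleta. So the claim holds for a $G$-CW-complex if it holds for the orbits which occur in it. We prove it for $G/H$ by induction on $H$.

If $H$ is not a supplement, both sides are empty. If $H\in\cE$, the target is a point and the source is contractible, being the homotopy colimit of a representable functor. In the remaining case consider
\begin{equation}\label{test}
G\times_HE\cP_H\longrightarrow G/H .
\end{equation}
If $L$ is not conjugate to $H$, the induced map of $L$-fixed sets is a bundle with contractible fibres. So \eqref{test} induces an equivalence on the source of \eqref{assembly}. On the target it induces $B(H,H\cap N)\to\ast$, and $H$ is not essential. The claim holds for $G\times_HE\cP_H$ by induction, and hence for $G/H$.
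\end{proof}

\begin{cor}\label{detect}
A map of $G$-complexes which is an equivalence on $H$-fixed sets for all essential $H$ induces an equivalence on $\Theta$. The same holds for $F$-homology isomorphisms and $F$-essential subgroups.
\end{cor}

The map \eqref{test} shows that no conjugacy class can be omitted. We often use the corollary for maps which are equivalences on the fixed sets of all supplements.

\begin{pro}\label{join}
\textup{(a)} If $X$ is a $G$-complex and $X^H$ is contractible for all proper subgroups $H$, then $\Theta(X)\simeq X^G*B(G,N)$.

\textup{(b)} If $M\leq N$ is normal in $G$, then $B(G,N)\simeq B(G,M)*B(G/M,N/M)$.
\end{pro}

\begin{proof}
(a) The inclusions $X\to X*E\cP_G\leftarrow X^G*E\cP_G$ are equivalences on all fixed sets, and $\Theta$ commutes with the join with a trivial $G$-space.

(b) The space $E\cP_G$ is $H$-contractible for every proper subgroup $H$. So the $G/M$-complex $E\cP_G/M$ satisfies the hypothesis of (a). Its $G/M$-fixed set is $B(G,M)$, and $\Theta_{G/M,N/M}$ takes it to $B(G,N)$.
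\end{proof}

It remains to compute $B(G,N)$ when $N$ is chief.

\section{Abelian chief factors}\label{secabelian}

For abelian $N$, let $H^1(K;N)$ be the group of classes of continuous crossed homomorphisms, regarded as a discrete set. If complements exist, then it acts simply transitively on their conjugacy classes.

\begin{pro}\label{abelian}
Let $N$ be chief and abelian.
\begin{enumerate}
\item If $N$ is finite, then $B(G,N)$ is empty when $N$ has no complement, and otherwise $B(G,N)\simeq H^1(K;N)\times B(N^K)$.
\item If $N$ is a torus, then the set of components of $B(G,N)$ is in bijection with $H^1(K;N)\otimes\qq$. Each component is an Eilenberg--Mac\,Lane space of type $(\qq,2)$ if $N$ is central, and is contractible otherwise.
\end{enumerate}
\end{pro}

\begin{proof}
Let $E_N$ be the universal space for the subgroups which meet $N$ trivially. There are no proper inclusions between complements, and a complement $H$ has $N_G(H)/H\cong N^K$. Hence
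\[ \Theta(E_N)=\textstyle\coprod_{(H)}E_N^H/N^K\simeq\coprod_{(H)}B(N^K), \]
where $(H)$ runs through the conjugacy classes of complements.

If $H$ is a proper supplement, then $H\cap N$ is normal in $G$ and proper in $N$. For finite $N$ it is therefore trivial. So $\Theta(E_N)\simeq B(G,N)$, which proves (1).

For a torus $N$ the group $H\cap N$ is finite. Let $N[n]$ be the $n$-torsion subgroup. The telescope of the $G$-spaces $E_{N/N[n!]}$ maps to $E\cP_G$ by an equivalence on the fixed sets of all supplements. Thus $B(G,N)$ is the telescope of the spaces $\Theta(E_{N/N[n!]})$. Identify $N/N[n!]$ with $N$ by multiplication by $n!$. The maps in the telescope are then induced by multiplication by $n+1$ on $N$.

These spaces are nonempty for large $n$. Indeed, Maschke's theorem applied to $\pi_1(Z(G^\circ)^\circ)\otimes\qq$ gives a connected normal subgroup $L$ of $G$ with $LN=G^\circ$ and $L\cap N$ finite. The product of $L$ with a finite subgroup meeting all components is a supplement which has finite intersection with $N$.

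It follows that the components of the telescope form a torsor under $H^1(K;N)\otimes\qq$, and that each has homotopy groups $\pi_iB(N^K)\otimes\qq$. The group $N^K$ is a circle if $N$ is central and is finite otherwise.
\end{proof}

\section{Almost simple groups}\label{secsimple}

The computation for nonabelian factors rests on a vanishing theorem for groups between $S$ and $\Aut S$. We first show that normal $p$-subgroups lift to essential subgroups.

\begin{pro}\label{lift}
Suppose that $K$ is finite, and let $P$ be a normal $p$-subgroup of $K$. If $B(G,N)$ is not contractible, then some normal $p$-toral subgroup of $G$ has image $P$ in $K$.
\end{pro}

\begin{proof}
We use induction on $G$. Let $\Gamma$ be the preimage of $P$, and let $\cU$ be the set of $p$-toral subgroups of $\Gamma$ with image $P$. It contains the maximal $p$-toral subgroups, so Proposition \ref{webb} applies to it. Assume that no member of $\cU$ is normal in $G$.

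Topologize each level of the nerve of $\cU$ as the disjoint union of its $G$-orbits, and let $\Delta$ be the realization. This is a $G$-CW-complex with $\Delta^G=\emptyset$, so there is a $G$-map $\Delta\to E\cP_G$. The stabilizer of a chain $Q_0<\dots<Q_n$ contains $Q_0$, and $\Gamma=NQ_0$. So $N$ and $\Gamma$ have the same orbits on chains. Hence $\Theta(\Delta)=(|\cU|/\Gamma)^G$, which is contractible.

Let $H$ be a proper essential subgroup. By induction it has a normal subgroup $Q$ which belongs to $\cU$. If $H$ normalizes $Q'\in\cU$, then $Q'Q$ is again a member of $\cU$ normalized by $H$. The relations $Q'\leq Q'Q\geq Q$ give simplicial homotopies on the $H$-fixed chains. They commute with $C_G(H)$, whose orbits are open, so they are continuous. Thus $\Delta^H$ is contractible.

By Corollary \ref{detect} we get $B(G,N)\simeq\Theta(\Delta)\simeq\ast$.
\end{proof}

\begin{thm}\label{almostsimple}
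If $S$ is simple and $S\leq A\leq\Aut S$, then $B(A,S)$ is contractible.
\end{thm}

\begin{proof}
If $A\neq S$, the solvable group $A/S$ has a nontrivial normal $p$-subgroup for some $p$. Since $A$ has no nontrivial normal $p$-toral subgroup, Proposition \ref{lift} applies.

Let $A=S$ and $X=E\cP_S$, so that $B(S,S)=X/S$. For every subgroup $H$ there is a transfer $H^*(X/H;F)\to H^*(X/S;F)$ whose composite with the map induced by the projection is multiplication by $\chi(S/H)$ on $H^*(X/S;F)$ \cite{ol2,lmm}. We can choose a proper subgroup $H$ with $\chi(S/H)$ nonzero in $F$. Take the normalizer of a maximal torus if $S$ is connected, and a suitable Sylow subgroup if $S$ is finite. Then $X/H$ is contractible. So $X/S$ is acyclic over every field, and hence acyclic.

A loop in $X/S$ lifts to a path in $X$ from some $x$ to some $gx$ \cite[II.6.2]{bre}. The element $g$ lies in a proper subgroup, so it fixes a point $y$. Let $\gamma$ be a path from $y$ to $x$. Our path is homotopic to $\gamma^{-1}$ followed by $g\gamma$, and this projects to a null homotopic loop. So $X/S$ is also simply connected.
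\end{proof}

\section{Nonabelian chief factors}\label{secnonabelian}

In this section $N$ is chief and nonabelian. Let $S$ be one of its simple factors, and put $G_1=N_G(S)$ and $K_1=G_1/N$. The factors are indexed by the finite set $K/K_1$. Conjugation gives homomorphisms $\alpha\colon G_1\to\Aut S$ and $\varphi\colon K_1\to\Out S$. We call a homomorphism to $\Aut S$ \emph{large} if its image contains $S$.

\begin{defn}
Let $\cA$ be the set of pairs $(L,[\psi])$, where $K_1\leq L\leq K$ and $[\psi]$ is an $S$-conjugacy class of homomorphisms $\psi\colon L\to\Aut S$ whose restrictions to $K_1$ lift $\varphi$. Order $\cA$ by restriction. Let $\cA'$ consist of the pairs with $L\neq K_1$, and let $\cA''$ consist of the pairs with $\psi$ not large. Define a based complex
\[ \Lambda(G,N)=|\cA|\big/\bigl(|\cA'|\cup|\cA''|\bigr), \]
where collapsing the empty set means adding a base point.
\end{defn}

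Let $c(L)$ be the set of large classes $[\psi]$ with $(L,[\psi])\in\cA$. Apart from the base point, $\Lambda(G,N)$ has one $n$-cell for each chain $K_1=L_0<\dots<L_n$ and each element of $c(L_n)$.

\begin{thm}\label{nonabelian}
There is an equivalence $B(G,N)\simeq\Lambda(G,N)$.
\end{thm}

We need two lemmas. For $K_1\leq L\leq K$, the fibres of $K/K_1\to K/L$ divide the factors of $N$ into blocks. A diagonal in a block is a subgroup of the product of its factors which projects isomorphically onto each of them. Let $Y_L$ be the set of subgroups $D\leq N$ which are products of diagonals, one in each block. It is a finite union of $G$-orbits, and we topologize it as such. For $L\leq L'$, projection to the smaller blocks gives a $G$-map $Y_{L'}\to Y_L$. The space $Y_{K_1}$ is a point.

Let $G_L$ be the preimage of $L$ in $G$. One factor of $D\in Y_L$ projects isomorphically onto $S$, and conjugation on that factor defines $\alpha_D\colon N_{G_L}(D)\to\Aut S$. For $\psi\colon L\to\Aut S$ put
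\[ N_\psi=\{f\colon K\to S\mid f(lk)=\psi(l)f(k)\text{ for }l\in L,\ k\in K\}, \]
with $K$ acting by right translation. For finite groups the next lemma is a known form of Shapiro's lemma \cite{as,bad}.

\begin{lem}\label{shapiro}
Consider pairs $(H,D)$, where $H$ is a complement which normalizes $D\in Y_L$. Restricting $\alpha_D$ to $H\cap G_L\cong L$ gives a bijection from the conjugacy classes of such pairs to the elements $(L,[\psi])$ of $\cA$.
\end{lem}

\begin{proof}
Conjugate pairs are conjugate under $N$. Conjugation by $n\in N$ changes $\psi$ by conjugation by the $S$-coordinate of $n$. So the map is well defined.

Let $(L,[\psi])\in\cA$, and let $\psi_1=\psi|K_1$. Coset representatives for $G/G_1$ identify $N$ with a power of $S$, and in these coordinates the outer action of $K$ is determined by $\varphi$. An extension with centerless kernel is determined by its outer action. So there is an isomorphism $G\cong N_{\psi_1}\rtimes K$ which induces the identity on $K$ and on $S$. The pair $(K,N_\psi)$ maps to $\psi$. This proves surjectivity.

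Suppose that $(H,D)$ maps to $\psi$, and let $h_k\in H$ lift $k\in K$. Sending $n$ to the function $k\mapsto\pr_S(h_knh_k^{-1})$ gives an isomorphism
\[ (G,H,D)\cong(N_{\psi_1}\rtimes K,\,K,\,N_\psi) \]
which induces the identity on $K$ and on $S$. So two pairs with the same $\psi$ differ by an automorphism $\beta$ of $G$ which induces the identity on $K$ and on $S$. On the factor $gSg^{-1}$ it is conjugation by $\beta(g)g^{-1}\in N$. Hence $\beta$ agrees on $N$ with conjugation by an element of $N$. Since $Z(N)=1$, the two agree on $G$.
\end{proof}

Let $\cF$ be the family of subgroups $H$ such that $H\cap N$ fails to project onto some simple factor of $N$. Call a supplement $H$ large if $\alpha|H\cap G_1$ is large.

\begin{lem}\label{discrete}
The components of $\Theta(E\cF)$ are contractible. One of them contains the images of $E\cF^H$ for all supplements $H$ which are not large. The others are in bijection with the conjugacy classes of large complements $H$, and contain the images of the corresponding sets $E\cF^H$.
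\end{lem}

\begin{proof}
Supplements which are not large lie in $\cF$. Let $H$ be large. The projection of $H\cap N$ to $S$ is normal in $S$, and $H$ permutes the factors transitively. So $H$ is in $\cF$ if and only if it is a complement. In that case $N_N(H)=C_N(H)=1$, and $H$ is its own normalizer.

Let $A=\alpha(G_1)$. Let $W$ be the unit sphere in the sum of countably many copies of each irreducible representation of $A$ without nonzero $S$-fixed vectors. By the Peter--Weyl theorem, $W$ is universal for the subgroups of $A$ which do not contain $S$. Put $Z=\Map_{G_1}(G,W)$. This is an increasing union of compact smooth $G$-manifolds, and hence a $G$-complex. For a supplement $H$ we have $G=G_1H$, so $Z^H=W^{\alpha(H\cap G_1)}$. This is empty if $H$ is large and contractible otherwise. The group $N$ acts on $Z$ factor by factor, so $Z/N=\Map_{K_1}(K,W/S)$. By Theorem \ref{almostsimple},
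\[ \Theta(Z)=(W/S)^{A/S}\simeq B(A,S)\simeq\ast . \]

Let $Z'$ be the disjoint union of $Z$ and of one orbit $G/H$ for each class of large complements. Both projections $Z'\leftarrow Z'\times E\cF\to E\cF$ are equivalences on the fixed sets of all supplements. The lemma follows.
\end{proof}

The group $A/S$ in this proof is a section of $K$. This is why the Schreier conjecture is not needed when $K$ is solvable.

\begin{proof}[Proof of Theorem \ref{nonabelian}]
Let $Y=\hocolim_{L>K_1}Y_L$. Let $H$ be a supplement outside $\cF$. A subdirect product of simple groups is a product of diagonals, by Goursat's lemma and induction. So $D=H\cap N$ lies in $Y_L$ for a unique $L$. Every $D'\in Y_{L'}$ is its own normalizer in $N$, so if $H$ normalizes $D'$, then $D\leq D'$. It follows that $Y_{L'}^H$ is a point for $L'\leq L$ and is empty otherwise. Thus $Y^H$ is contractible if $H\neq G$, and $Y^G$ is empty.

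Therefore $Y*E\cF\to E\cP_G$ is an equivalence on the fixed sets of all supplements, and $B(G,N)$ is the homotopy pushout of
\begin{equation}\label{pushout}
\hocolim_{L>K_1}\Theta(Y_L)\longleftarrow\hocolim_{L>K_1}\Theta(Y_L\times E\cF)\longrightarrow\Theta(Y_{K_1}\times E\cF).
\end{equation}

Suppose that the stabilizer $N_G(D)$ of $D\in Y_L$ is a supplement. Then $D$ is chief in $N_G(D)$ with quotient $K$. For this pair, $L$ and $\alpha_D$ take the place of $K_1$ and $\alpha$, and the restriction of $\cF$ takes the place of $\cF$. By Lemmas \ref{discrete} and \ref{shapiro}, the components of $\Theta(Y_L\times E\cF)$ are contractible, and
\[ \pi_0\Theta(Y_L\times E\cF)=\Theta(Y_L)\sqcup c(L). \]
Here a point $(D,e)$ fixed by a supplement $H$ lies in the second summand exactly when $\alpha_D|H\cap G_L$ is large. Passing to a smaller $L$ restricts this homomorphism. So the structure maps preserve the first summand. They send an element of $c(L)$ to its restriction if that is large, and into the first summand if it is not.

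Replace each $\Theta(Y_L\times E\cF)$ in \eqref{pushout} by its set of components. The first summands form a subcomplex of the homotopy pushout. It is a cone, because $\Theta(Y_{K_1})$ is a point. Collapsing it leaves exactly the cells and attaching maps of $\Lambda(G,N)$.
\end{proof}

This completes the proof of Theorem \ref{introjoin}. We record three consequences.

\begin{cor}\label{retract}
If $x=(K_1,[\psi])\in\cA$ and $\psi$ is large, then the unreduced suspension of $|\cA_{>x}|$ is a homotopy retract of $B(G,N)$.
\end{cor}

\begin{proof}
The chains which start at $x$ form a wedge summand $|\cA_{\geq x}|/|\cA_{>x}|$ of $\Lambda(G,N)$.
\end{proof}

\begin{cor}\label{sections}
Suppose that $B(G,N)$ is not contractible. Then $S$ is a section of $K$. If $G$ is finite and $C=C_G(N)$, then either $G/C$ is a quotient of $K$, or $S$ is a section of every minimal normal subgroup of $G/NC$.
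\end{cor}

\begin{proof}
Some $c(L)$ is nonempty, which proves the first claim. Assume that $G/C$ is not a quotient of $K$. Then $HC\neq G$ for every proper supplement $H$. Otherwise $H\cap N$ would be normal in $G$, hence trivial, and $K\cong H$ would map onto $G/C$. So $E\cP_{G/C}\to E\cP_G$ is an equivalence on the fixed sets of all supplements, and $B(G,N)\simeq B(G/C,NC/C)$. We may therefore assume that $C=1$.

Let $M\neq1$ be a normal subgroup of $K$ which does not have $S$ as a section. Let $\cA_0\subset\cA$ consist of the pairs with $\psi(L\cap M)=1$. It contains the large pairs and everything below them, so we may use $\cA_0$ in place of $\cA$ to form $\Lambda(G,N)$. If $M\leq K_1$, then $\varphi(M)=1$ because $\cA_0$ is nonempty. Being normal, $M$ then has trivial outer action on $N$, contrary to $C=1$. So $K_1M\neq K_1$.

Extend each $\psi$ in $\cA_0$ to $LM$ by making it trivial on $M$. This defines an order preserving map $f\geq\mathrm{id}$ of $\cA_0$. It takes values in $\cA'$ and preserves $\cA_0\cap\cA''$. The homotopy from the identity to $f$ therefore contracts $\Lambda(G,N)$, which is a contradiction.
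\end{proof}

\begin{cor}\label{field}
For an arbitrary normal subgroup $N$, every essential subgroup is $F$-essential for some field $F$.
\end{cor}

\begin{proof}
We must show that the spaces $B(G,N)$ are contractible when they are acyclic. It suffices to see that their fundamental groups are free or abelian. For an abelian chief factor this is Proposition \ref{abelian}. For a nonabelian one, the proof of Theorem \ref{nonabelian} exhibits $\Lambda(G,N)$ as the mapping cone of a map to the discrete set $c(K_1)_+$, so its fundamental groups are free. Finally, a join of two nonempty complexes has free fundamental group.
\end{proof}

\section{The Conner property}\label{Conner}

Call a variety \emph{admissible} if it satisfies conditions (1) and (2) of Theorem \ref{main}. We describe the essential subgroups lying over a group in such a variety, and then apply Smith theory.

We use the theorem of Gasch\"utz, Lubeseder, and Schmid \cite[IV.4.6]{dh}. For a saturated variety $\cV$ it provides classes $f(p)$, closed under quotients and subdirect products, with the following property. A finite group $G$ is in $\cV$ if and only if $G/C_G(U)\in f(p)$ for every chief factor $U$ of $G$ and every prime $p$ dividing $|U|$. The intersection of the centralizers of the chief factors of order divisible by $p$ is $O_{p',p}(G)$ \cite[A.13.8]{dh}.

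\begin{lem}\label{step}
Let $\cV$ be admissible. Let $N$ be a minimal normal subgroup of a finite group $G$, with $K\in\cV$ and $B(G,N)$ not contractible. Then either $G\in\cV$, or $B(G,N)\simeq B\zz/p$ for a prime $p$ with $\zz/p\notin\cV$.
\end{lem}

\begin{proof}
Suppose that $N\cong S^r$ is nonabelian, and let $C=C_G(N)$. The group $G$ embeds in $K\times G/C$. By the Kaloujnine--Krasner theorem, $G/C$ embeds in $N\wr(G/NC)$, and hence in $(S\wr(G/NC))^r$. So $G\in\cV$ by Corollary \ref{sections} and condition (2).

Now let $N$ be an abelian $p$-group, and use Proposition \ref{abelian}. If there is no complement, then $N\leq\Phi(G)$, and $G\in\cV$. If there is a complement and $N^K\neq0$, then $G\cong K\times\zz/p$. This is in $\cV$ unless $\zz/p\notin\cV$, and in that case $H^1(K;N)=0$ and $B(G,N)\simeq B\zz/p$.

In the remaining case $H^1(K;N)\neq0$. Then $p$ divides $|K|$, and $O_{p'}(K)$ acts trivially on the irreducible module $N$. Hence $O_{p',p}(K)$ acts trivially too. Since $K/O_{p',p}(K)\in f(p)$, we get $G/C_G(N)\in f(p)$, and $G\in\cV$.
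\end{proof}

\begin{pro}\label{structure}
Let $\cV$ be admissible, let $G/N\in\cV$, and let $F$ have characteristic $\ell$. Every $F$-essential subgroup has the form $H=H_0Q$, where $H_0$ is a supplement which belongs to $\cV$, and $Q$ centralizes $H_0$. The group $Q$ is a finite $\ell$-group if $\ell>0$, and a torus if $\ell=0$.
\end{pro}

\begin{proof}
If $\ell=0$ or $\zz/\ell\in\cV$, put $\cV_\ell=\cV$. Otherwise the groups in $\cV$ have order prime to $\ell$, and we let $\cV_\ell$ be the variety of products $A\times Q$ with $A\in\cV$ and $Q$ an $\ell$-group. A normal Hall subgroup of a Frattini quotient lifts to a normal Hall subgroup, by the Schur--Zassenhaus theorem and the Frattini argument. So $\cV_\ell$ is saturated. Its members without abelian minimal normal subgroups lie in $\cV$, so it is admissible.

By Proposition \ref{join}, no factor in any chief series of $H\cap N$ in $H$ contributes an $F$-acyclic space. Note that $H^\circ\leq H\cap N$. Choose a series through $H^\circ$, and apply Lemma \ref{step} with $\cV_\ell$ to the factors above $H^\circ$, starting at the top. The second alternative of the lemma would give an $F$-acyclic space. Hence $\pi_0H\in\cV_\ell$. This proves the proposition if $H$ is finite.

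Let $H^\circ\neq1$. Any chief quotient of $H^\circ$ can be taken as the next factor in the series. By Corollary \ref{sections} it is abelian, since a connected simple group is not a section of $\pi_0H$. So $H^\circ$ is a torus. The cohomology of $\pi_0H$ in degree one is torsion. Proposition \ref{abelian} now shows that every chief quotient of $H^\circ$ is central and contributes an Eilenberg--Mac\,Lane space of type $(\qq,2)$. Therefore $\ell=0$, and $H^\circ$ is central by Maschke's theorem.

Let $H_0$ be minimal among the finite subgroups with $H_0H^\circ=H$. Then $H_0\cap H^\circ\leq\Phi(H_0)$, so $H_0\in\cV$ by saturation. Take $Q=H^\circ$.
\end{proof}

\begin{exmp}
Take $\cV$ trivial and $N=G$. The essential subgroups are then finite groups of prime power order and tori. So a map of $G$-complexes which is an equivalence on the fixed sets of these subgroups induces an equivalence of orbit spaces.
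\end{exmp}

\begin{thm}[Equivariant Conner theorem]\label{sufficient}
Let $\cV$ be admissible, and let $X$ be a finite dimensional $G$-CW-complex with finitely many orbit types. If $X^H$ is $F$-acyclic for all $H\leq G$ in $\cV$, then $(X/N)^K$ is $F$-acyclic for all $K\leq G/N$ in $\cV$. The same holds with ``acyclic'' or ``contractible'' in place of ``$F$-acyclic''.
\end{thm}

\begin{proof}
Replacing $G$ by the preimage of $K$, we may assume that $K=G/N$. Let $H=H_0Q$ be $F$-essential, as in Proposition \ref{structure}. On a finite dimensional complex with finitely many orbit types, passing to the fixed set of a finite $\ell$-group preserves $\ff_\ell$-acyclicity, and passing to the fixed set of a torus preserves $\qq$-acyclicity \cite[Chapter III]{bre}. So $X^H=(X^{H_0})^Q$ is $F$-acyclic. Corollary \ref{detect}, applied to $X\to\ast$, shows that $\Theta(X)$ is $F$-acyclic. The integral statement follows by letting $F$ vary.

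Now assume that the given fixed sets are contractible. We must show that $\Theta(X)$ is simply connected. By Corollary \ref{field}, every essential subgroup has the form $H=H_0Q$, and $X^H$ is nonempty and connected. For each essential $H$ attach cells $G/H\times D^2$ along generators of $\pi_1(X^H)$. This adds only cells of dimension at least two to each fixed set, so the fixed sets of all essential subgroups become simply connected. Attach further cells of dimension at least three to make them contractible, and call the result $X'$. Then $\Theta(X')$ is contractible by Corollary \ref{detect}.

The new $2$-cells of $\Theta(X')$ are attached along loops which come from the sets $X^H$. The map $X^H\to\Theta(X)$ factors through the contractible space $X^{H_0}$, since $H_0$ is a supplement. So these loops are null homotopic in $\Theta(X)$, and $\pi_1\Theta(X)\cong\pi_1\Theta(X')=1$.
\end{proof}

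\section{The Burnside ring and the converse}\label{Burnside}

Throughout this section $\cV$ is a variety with the following weak form of the Conner property: if $G$ and $X$ are finite, $G/N\in\cV$, and $X^H$ is contractible for all $H\in\cV$, then $\Theta(X)$ is acyclic. We show that $\cV$ is admissible. This will complete the proof of Theorem \ref{main}.

\begin{lem}\label{force}
Let $G$ be finite and $G/N\in\cV$. If $B(G,N)$ is not $\qq$-acyclic, then $G\in\cV$.
\end{lem}

\begin{proof}
The Burnside ring of $G$ is the ring of stable $G$-self maps of the sphere. The degrees on fixed sets embed it in the ring of integer valued functions on conjugacy classes of subgroups, and the image contains $|G|$ times every function \cite[II.8, IV.5]{td}. So there is a based $G$-map $f\colon S^V\to S^V$, with $\dim V^G\geq2$, such that $\deg f^G=1+|G|$ and $\deg f^H=1$ for all proper $H$.

Let $X$ be the mapping cone of a cellular approximation to $f$. Then $X^H$ is contractible for all proper $H$, and $\Theta(X)\simeq X^G*B(G,N)$ by Proposition \ref{join}. Let $q$ be a prime dividing $1+|G|$. The Moore space $X^G$ is not $\ff_q$-acyclic. Neither is $B(G,N)$, since its homology groups are finitely generated. So $\Theta(X)$ is not acyclic. If $G$ were outside $\cV$, this would contradict our assumption.
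\end{proof}

If $N=\Phi(G)$, there are no proper supplements, and $B(G,N)$ is empty. So $\cV$ is saturated.

\begin{pro}
The variety $\cV$ satisfies condition \textup{(2)} of Theorem \ref{main}.
\end{pro}

\begin{proof}
Let $S$ and $K\neq1$ be as in the condition. Let $M_1,\dots,M_t$ be the minimal normal subgroups of $K$, and choose surjections $\theta_j\colon U_j\to S$ with $U_j\leq M_j$. Let $b$ be the number of homomorphisms from subgroups of $K$ to $\Aut S$. Choose a set $I$ and a map $i\mapsto j(i)$ from $I$ to $\{1,\dots,t\}$ whose fibres have $b|K|$ elements. For nonempty $J\subset I$ let
\[ L_J=\Bigl\{(k_i)\in\textstyle\prod_{i\in I}U_{j(i)}\Bigm|\theta_{j(i)}(k_i)\text{ is independent of }i\in J\Bigr\}, \]
and let $\psi_J\colon L_J\to S$ be the common value. Let $\cR$ be the poset of pairs $(L,\psi)$, where $L_I\leq L\leq K^I$ and $\psi\colon L\to\Aut S$ extends $\psi_I$. It has a least element, so it is contractible.

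For $x=(L,\psi)$ let $J(x)$ be the set of $i$ such that $\psi$ is trivial on $L\cap\ker\pr_i$. This set is nonempty. Otherwise the image of each of these normal subgroups would contain $S$, and so would the image of their iterated commutator, which is the trivial group. The map $x\mapsto J(x)$ reverses the order, and $J(L_J,\psi_J)=J$. So the poset of nonempty proper subsets of $I$, with the reverse order, is a retract of $\cR'=\{x\mid J(x)\neq I\}$. Its order complex is a sphere, and hence $\cR'$ is not $\qq$-acyclic.

We obtain $|\cR|$ from $|\cR'|$ by adding the remaining elements $x$ in decreasing order, each time attaching a cone on $|\cR_{>x}|$. So there is an element $x=(L,\psi)$ with $J(x)=I$ such that $\cR_{>x}$ is not $\qq$-acyclic. Form the group $G=N_\psi\rtimes K^I$ as in section \ref{secnonabelian}, with $L$ in the role of $K_1$. Since $\psi$ is large, every conjugacy class of extensions of $[\psi]$ contains exactly one extension of $\psi$. Thus $\cA_{>x}\cong\cR_{>x}$. Corollary \ref{retract} and Lemma \ref{force} give $G\in\cV$.

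We claim that the diagonal subgroup $K\leq K^I$ has a free orbit on $K^I/L$. For each $i$ we have $\psi=\chi_i\circ\pr_i$, where $\chi_i\colon\pr_i(L)\to\Aut S$ extends $\theta_{j(i)}$. Over each $j$ there are $|K|$ indices $i$ for which $\chi_i$ is one and the same homomorphism $\chi^j$. Choose $g=(g_i)\in K^I$ so that $g_i$ runs through $K$ on each of these sets of indices. Suppose that $k\in K$ fixes $gL$, so that $(g_i^{-1}kg_i)\in L$. Then $\chi^j$ is defined and constant on the conjugacy class of $k$. Conjugating by $U_j$ shows that the constant value centralizes $S$, so it is trivial. The normal closure of $k$ therefore lies in $\ker\chi^j$ and does not contain $M_j$. This holds for all $j$, so $k=1$.

The quotient of the subgroup $N_\psi\rtimes K$ of $G$ by the simple factors outside this free orbit is $S\wr K$. Hence $S\wr K\in\cV$.
\end{proof}

\begin{exmp}
The two conditions are independent. The variety of abelian groups satisfies (2) but is not saturated, as the quaternion group shows. Next consider the groups which have a solvable normal subgroup with quotient of exponent dividing $30$. They form a saturated variety. It contains $A_5$ but not $A_5\wr A_5$, so it does not have the Conner property.
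\end{exmp}

\section{Nilpotent and solvable Lie groups}\label{solvable}

We return to complexes of arbitrary dimension. Let $\mathcal C$ be any class of compact Lie groups closed under isomorphism.

\begin{pro}\label{criterion}
The conclusion of Theorem \ref{introsolvable} holds for $\mathcal C$ if and only if $G\in\mathcal C$ whenever $N$ is chief in $G$, the quotient $G/N$ is in $\mathcal C$, and $B(G,N)$ is not contractible.
\end{pro}

\begin{proof}
The map $E\cP_G\to\ast$ shows that the condition is necessary. Conversely, assume the condition, and pass to the preimage of $K$ so that $G/N\in\mathcal C$. If $H$ is essential, then no join factor of $B(H,H\cap N)$ is contractible. Descending along a chief series gives $H\in\mathcal C$. Now apply Corollary \ref{detect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introsolvable}]
Let $N$ be chief, with $K\in\mathcal C$ and $B(G,N)$ not contractible. By Corollary \ref{sections}, either $N$ is abelian or its simple factors are sections of $K$. This settles the classes of solvable groups and of groups with abelian identity component.

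Let $K$ be nilpotent. Then $N$ is abelian and $K^\circ$ is central in $K$. It suffices to show that $N$ is central in $G$. Assume that it is not.

If $N$ is a torus, then $N^K$ is finite. A crossed homomorphism restricts to a homomorphism from $K^\circ$ to $N^K$, which must be trivial. So $H^1(K;N)=H^1(\pi_0K;N)$ is torsion, and $B(G,N)$ is contractible by Proposition \ref{abelian}.

If $N$ is a finite $p$-group, write $K=K^\circ(P\times P')$, where $P$ is a finite $p$-group and $P'$ is finite of order prime to $p$. Both are normal in $K$. The groups $K^\circ$ and $P$ act trivially on $N$, so $N^{P'}=0$. By the Schur--Zassenhaus theorem, $P'$ lifts to $G$, and all of its lifts are conjugate under $N$. Their normalizers are complements, by the Frattini argument, and every complement arises in this way. So there is exactly one class of complements and $N^K=0$. Again $B(G,N)$ is contractible. Both cases contradict our assumption.
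\end{proof}

In particular, for each of the three classes, the quotient by $N$ of the universal $G$-space for $\mathcal C$ is the universal $G/N$-space for $\mathcal C$. A central chief factor never gives a contractible space, by Proposition \ref{abelian}. So the nilpotent groups form the smallest class which contains the trivial group and satisfies the conclusion of Theorem \ref{introsolvable}.

\end{document}
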